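\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\fdeg}{Fdeg}

\title[A short proof of Chevalley Warning on groups]{A short proof of the
Chevalley Warning Theorem on abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Aichinger and Moosbauer's Chevalley Warning Theorem
for abelian groups and rings of prime power order. It rests on the law of
exponents and on the identity $(t-1)^p=t^p-1$ in characteristic $p$, and it
also works for functions on nonabelian $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By theorems of C.~Chevalley \cite{Ch} and E.~Warning \cite{Wa}, polynomials in
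$N$ variables over a finite field of characteristic $p$ whose degrees add up to
less than $N$ cannot have exactly one common zero, and in fact the number of
their common zeroes is a multiple of $p$ (Warning's First Theorem). Higher
powers of $p$ were obtained in \cite{Ax,Ka,MM}. E.~Aichinger and J.~Moosbauer
\cite{AM} discovered that the field is dispensable: if the degree of a function
is measured by finite differences, then Warning's First Theorem holds for
functions between finite abelian $p$-groups, and consequently for polynomials
over all rings of order $p^{\alpha}$.

Their proof bounds the degree of the characteristic function of the solution
set. It relies on a theorem on the degree of a composition, on a product rule
derived from a theory of partial degrees, on the exact degree of the
characteristic function of a point, and on a codimension argument showing that
functions of smaller degree have sum $0$. Other proofs of the composition
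theorem are given in \cite{Al} and \cite[Corollary~42]{Ha}. A second proof of
the Aichinger--Moosbauer Theorem is due to P.L.~Clark and U.~Schauz
\cite{CS2,CS3}, who develop a method of R.M.~Wilson \cite{Wi} (see also
\cite{Gr}). They pull the functions back to $\Z^k$, expand them into binomial
series, lift these to integer valued polynomials, and estimate sums of binomial
coefficients. This yields higher powers of $p$, which we do not consider. Even
for divisibility by $p$ alone, that route passes through the expansion, the
lift, and congruences for binomial coefficients.

In this note, we prove the theorem without a composition theorem, a degree of
characteristic functions, a series expansion, or a lift. We put the given
functions into exponents and take differences of the single function
$F=t_1^{f_1}\cdots t_r^{f_r}$, where the $t_j$'s generate a group ring of
characteristic $p$. Sufficiently many differences annihilate $F$
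(Lemma~\ref{lem:exp}). The sum of all values of $F$ is such an iterated
difference, and one of its coefficients counts the solutions modulo $p$
(Theorem~\ref{thm:main}). These two steps are the whole proof. They allow each
equation its own codomain, as in \cite[Corollary~1.7]{CS3}, and they give the
theorems of \cite{AM} on groups (Theorem~\ref{thm:AM}) and on rings
(Theorem~\ref{thm:ring}) with their original hypotheses. Since the first step
uses no coordinates on the domain, we also obtain a version for nonabelian
$p$-groups (Theorem~\ref{thm:nonab}), which we have not found in the
literature.

Counting solutions by a coefficient in a group ring with nilpotent augmentation
ideal is an idea of J.E.~Olson \cite{Ol}, who applied it to linear equations in
variables from $\{0,1\}$; see \cite[Lemma~3.1]{PRT} for a recent use.
R.C.~Baker and W.M.~Schmidt \cite{BS} treated equations of higher degree in such
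variables. The identity that turns sums into differences is classical and also
appears in the proof of \cite[Lemma~8.2]{AM}. The bound in Lemma~\ref{lem:exp}
is of the kind that the composition and product rules of \cite{AM} provide; our
contribution is its direct proof and its use in place of these rules. That
proof imitates the observation that the $n$\,th derivative of $e^f$ is $e^f$
times a polynomial of weight $n$ in $f',f'',\ldots$. Explicit discrete
Fa\`a di Bruno formulas can be found in \cite{DT,Ha}, but we need no formula of
this kind, only a count of weights.

\section{Differences and the functional degree}\label{sec:def}

We put $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, $\ul{n}=\{1,\ldots,n\}$, and
$\Z_n=\Z/n\Z$. The set of common zeroes of functions $f_1,\ldots,f_r$ is denoted
by $V(f_1,\ldots,f_r)$. For abelian groups $G$ and $B$, a function
$f\colon G\to B$, and $a\in G$, we define
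\[
  (\tau_a f)(x):=f(x+a),\qquad \Delta_a f:=\tau_a f-f .
\]
A \emph{$k$-fold difference} of $f$ is a function
$\Delta_{a_1}\cdots\Delta_{a_k}f$ with $a_1,\ldots,a_k\in G$. The $0$-fold
difference is $f$ itself.

\begin{de}[Functional degree]\label{de:fdeg}
$\fdeg(f)$ is the least $d\in\N_0$ such that all $(d+1)$-fold differences of $f$
are $0$, and it is $\infty$ if no such $d$ exists.
\end{de}

In \cite[Definition~2.1]{AM}, one asks instead that the $(d+1)$\,th power of the
augmentation ideal of $\Z[G]$ annihilate $f$. This is the same condition, because
that ideal is generated by the products of $d+1$ elements $\tau_a-1$.

If $p$ is a prime and $q$ is a power of $p$ (possibly $1$), then in $\Z_p[t]$ we
have
\begin{equation}\label{eq:frob}
  (t-1)^q=t^q-1
  \quad\text{and}\quad
  (t-1)^{q-1}=1+t+\cdots+t^{q-1},
\end{equation}
where the second identity comes from dividing the first by $t-1$.

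\section{The degree of an exponential function}\label{sec:exp}

Let $p$ be a prime, let $q_1,\ldots,q_r$ be powers of $p$, and let
\[
  R:=\Z_p[t_1,\ldots,t_r]/(t_1^{q_1}-1,\ldots,t_r^{q_r}-1).
\]
In this ring, $t_j^b$ makes sense for $b\in\Z_{q_j}$, and the monomials
$t_1^{b_1}\cdots t_r^{b_r}$ with $b_j\in\Z_{q_j}$ form a basis over $\Z_p$. For
$g\colon G\to\Z_{q_j}$, we write $t_j^g$ for the function $x\mapsto t_j^{g(x)}$
from $G$ to $R$. Such functions are added and multiplied pointwise.

\begin{lem}[Exponentiation]\label{lem:exp}
Let $G$ be an abelian group, and for each $j\in\ul{r}$, let
$f_j\colon G\to\Z_{q_j}$ be of functional degree at most $d_j\in\N_0$. Then
$F:=t_1^{f_1}\cdots t_r^{f_r}$ has functional degree at most
$D:=\sum_{j=1}^r(q_j-1)\,d_j$.
\end{lem}

\begin{proof}
If $g$ is a $k$-fold difference of $f_j$ with $k\in\N_0$, we call $t_j^g-1$ a
\emph{factor of type $j$ and weight $k$}. Let $W_n$ be the additive group
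generated by all products of factors whose weights add up to at least $n$; the
empty product $1$ has weight $0$. It suffices to show
\[
  F\in W_0,\qquad
  \Delta_a W_n\subseteq W_{n+1}\ \text{ for all } a\in G,\ n\in\N_0,\qquad
  W_{D+1}=0 .
\]
The first claim follows by multiplying out
$F=\prod_{j=1}^r\bigl(1+(t_j^{f_j}-1)\bigr)$.

For the second, let $u=t_j^g-1$ be a factor of weight $k$. Then
$u':=t_j^{\Delta_a g}-1$ is a factor of weight $k+1$, and since
$\tau_a g=g+\Delta_a g$, we have $\tau_a u=(1+u)(1+u')-1=u+u'+uu'$. Hence for
factors $u_1,\ldots,u_s$,
\[
  \Delta_a(u_1\cdots u_s)=\prod_{i=1}^s(u_i+u_i'+u_iu_i')-u_1\cdots u_s .
\]
When we multiply out, $u_1\cdots u_s$ cancels, and every remaining term has
larger weight.

For the third, consider a nonzero product of factors. Each factor of type $j$
is a multiple of $t_j-1$, and $(t_j-1)^{q_j}=0$ by~\eqref{eq:frob}. So there are
at most $q_j-1$ factors of type $j$. Each of them has weight at most $d_j$,
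since otherwise it would be $t_j^0-1=0$. Thus the weights add up to at most $D$.
\end{proof}

\section{Warning's First Theorem}\label{sec:warning}

\begin{thm}\label{thm:main}
Let $p$ be a prime, let $n_1,\ldots,n_k,q_1,\ldots,q_r$ be powers of $p$, and let
$G=\prod_{i=1}^k\Z_{n_i}$. For each $j\in\ul{r}$, let $f_j\colon G\to\Z_{q_j}$ be
of functional degree at most $d_j\in\N_0$. If
\[
  \sum_{i=1}^k(n_i-1)>\sum_{j=1}^r(q_j-1)\,d_j ,
\]
then $|V(f_1,\ldots,f_r)|$ is a multiple of $p$.
\end{thm}

\begin{proof}
Let $F\colon G\to R$ be as in Lemma~\ref{lem:exp}, and let $e_1,\ldots,e_k$ be
the standard generators of $G$. Since $R$ has characteristic $p$, we may
substitute $\tau_{e_i}$ for $t$ in~\eqref{eq:frob}, and we obtain
\[
  \sum_{x\in G}F(x)
  =\Bigl(\prod_{i=1}^k(1+\tau_{e_i}+\cdots+\tau_{e_i}^{n_i-1})\,F\Bigr)(0)
  =\bigl(\Delta_{e_1}^{n_1-1}\cdots\Delta_{e_k}^{n_k-1}F\bigr)(0).
\]
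By the hypothesis and Lemma~\ref{lem:exp}, the right hand side is $0$. Each
$F(x)$ is one of the basis monomials of $R$, and it is $1$ exactly when
$x\in V(f_1,\ldots,f_r)$. Therefore the coefficient of $1$ on the left hand side
is $|V(f_1,\ldots,f_r)|$ modulo $p$.
\end{proof}

The strict inequality is needed: the $k$ coordinate projections of $G$ have
degree at most $1$ and exactly one common zero. Splitting functions into their
components, we arrive at the theorem of Aichinger and Moosbauer.

\begin{thm}[{\cite[Theorems~11.2 and~11.3]{AM}}]\label{thm:AM}
Let $p$ be a prime, let $A=\prod_{i=1}^m\Z_{p^{\alpha_i}}$ and
$B=\prod_{l=1}^n\Z_{p^{\beta_l}}$ with all $\alpha_i,\beta_l\in\N_0$, and let
$f_1,\ldots,f_r\colon A^N\to B$. Then $|V(f_1,\ldots,f_r)|$ is a multiple of $p$
whenever
\begin{equation}\label{eq:AM}
  N\sum_{i=1}^m(p^{\alpha_i}-1)>
  \Bigl(\sum_{j=1}^r\fdeg(f_j)\Bigr)\Bigl(\sum_{l=1}^n(p^{\beta_l}-1)\Bigr).
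\end{equation}
In particular, this holds if $B=A\neq0$ and $N>\sum_{j=1}^r\fdeg(f_j)$.
\end{thm}

\begin{proof}
The degrees $\fdeg(f_j)$ are finite: they are $0$ if $B=0$, and otherwise they
are bounded by~\eqref{eq:AM}. Let $f_{j,l}\colon A^N\to\Z_{p^{\beta_l}}$ be the
$l$\,th component of $f_j$. Differences are formed componentwise, so
$\fdeg(f_{j,l})\le\fdeg(f_j)$. The $rn$ functions $f_{j,l}$ have the same common
zeroes as the $f_j$'s, and \eqref{eq:AM} is the hypothesis of
Theorem~\ref{thm:main} for these functions on $G=A^N$. For the last statement,
multiply $N>\sum_j\fdeg(f_j)$ by the positive number $\sum_i(p^{\alpha_i}-1)$.
\end{proof}

As $1$ is not a multiple of $p$, the versions of Chevalley's Theorem in
\cite[Theorems~10.1 and~10.2]{AM} follow as well.

\section{Polynomial functions on rings}\label{sec:rings}

In this section, $S$ is a ring that need not be commutative and need not have a
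unity. A \emph{monomial} is a nonempty word whose letters are elements of $S$ and
variables $x_1,\ldots,x_N$, and its degree is the number of occurrences of
variables. A \emph{polynomial expression} $f$ is an integer linear combination of
monomials. Its degree $\deg(f)$ is the largest degree of a monomial with nonzero
coefficient, and $\deg(0):=0$.

\begin{lem}\label{lem:poly}
Let $G$ be an abelian group, and let $h_1,\ldots,h_s\colon G\to S$. If $d$ of
these functions are group homomorphisms into $(S,+)$ and the others are constant,
then $\fdeg(h_1\cdots h_s)\le d$.
\end{lem}

\begin{proof}
We use induction on $d$. For $d=0$, the product is constant. For $d>0$, the shift
$\tau_a$ fixes the constants and replaces each homomorphism $h_i$ with
$h_i+h_i(a)$. Multiplying out, we see that $\Delta_a(h_1\cdots h_s)$ is a sum of
products of the same kind with fewer than $d$ homomorphisms. By the induction
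hypothesis, its $d$-fold differences are $0$.
\end{proof}

\begin{thm}[{\cite[Theorem~11.5]{AM}}]\label{thm:ring}
Let $p$ be a prime, let $S$ be a ring of order $p^{\alpha}$ with $\alpha\in\N$, and
let $f_1,\ldots,f_r$ be polynomial expressions over $S$ in $N$ variables with
$N>\sum_{j=1}^r\deg(f_j)$. Then the number of their common zeroes in $S^N$ is a
multiple of $p$.
\end{thm}

\begin{proof}
Each variable induces a group homomorphism from $S^N$ to $S$. By
Lemma~\ref{lem:poly} and the additivity of $\Delta_a$, the function induced by
$f_j$ has functional degree at most $\deg(f_j)$. Now we apply
Theorem~\ref{thm:AM} with $A=B=(S,+)$.
\end{proof}

If $S$ is a finite field and $e\in\N$ has digit sum $\sigma$ in base $p$, then
$x\mapsto x^e$ is a product of $\sigma$ homomorphisms $x\mapsto x^{p^i}$. Hence
the same proof allows us to replace $\deg$ with the $p$-weight degree of
\cite{MM}, which is \cite[Theorem~12.4]{AM}.

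\section{Functions on nonabelian groups}\label{sec:nonab}

Let $G$ now be any finite $p$-group, written multiplicatively. We put
$(\tau_af)(x):=f(xa)$, so that $\tau_a\tau_b=\tau_{ab}$, and we keep
Definition~\ref{de:fdeg} (cf.\ \cite{Le}). The proof of Lemma~\ref{lem:exp} never
interchanges two differences, and so the lemma holds for $G$. We write the
elements of the group ring $\Z_p[G]$ as $\sum_{a\in G}z_a\tau_a$. Its augmentation
ideal $J$ is spanned by the elements $\tau_a-1$, and it is nilpotent \cite{Je}.
Let $\nu$ be the least integer with $J^{\nu}=0$. For $G=\prod_i\Z_{n_i}$, we have
$\nu-1=\sum_i(n_i-1)$ by \cite{Je}, so the next result extends
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:nonab}
Let $q_1,\ldots,q_r$ be powers of $p$, and for each $j\in\ul{r}$, let
$f_j\colon G\to\Z_{q_j}$ be of functional degree at most $d_j\in\N_0$. If
$\nu-1>\sum_{j=1}^r(q_j-1)\,d_j$, then $|V(f_1,\ldots,f_r)|$ is a multiple of $p$.
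\end{thm}

\begin{proof}
Since $J^{\nu-1}\ne0$, some product $z$ of $\nu-1$ elements of the form
$\tau_a-1$ is nonzero. Since $J^{\nu}=0$, we have $\tau_az=z$ for all $a\in G$,
and therefore $z=c\sum_{x\in G}\tau_x$ with $c\in\Z_p\setminus\{0\}$. For the
function $F$ from Lemma~\ref{lem:exp}, this gives
$c\sum_{x\in G}F(x)=(zF)(1)=0$. As before, we read off the coefficient of $1$.
\end{proof}

\end{document}
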